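\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{thmtools}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage[capitalize,noabbrev,nameinlink]{cleveref}

\DeclareMathOperator{\OP}{OP}
\DeclareMathOperator{\sbk}{sb}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Weak symmetry breaking in two rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A protocol solves \emph{weak symmetry breaking} if it lets $n$ asynchronous processes, which use their names only by comparing them, choose bits that are not all equal. Such a protocol is known to exist exactly when $n$ is not a prime power. We determine the number of immediate snapshot rounds that it needs: the answer is $2$ for every such $n$. The earlier upper bounds were $3$ for special values of $n$, and $O(n^{q+3})$ in general, where $q$ is the largest prime power dividing $n$. Our protocol comes from a tiling of the ordered partitions of $[n]$ by prefix patterns and adjacent pairs. As a consequence, $(2n-2)$-renaming can be solved with $O(n^3)$ reads and writes per process for all these $n$.
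\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Consider $n \ge 2$ processes that communicate through shared memory, run at arbitrary speeds, and may crash. They have distinct names, but their behavior may depend only on the relative order of the names that they have seen. In the \emph{weak symmetry breaking} task, each process outputs $0$ or $1$, and if all $n$ processes finish, then both values must occur. The standard model for such tasks proceeds in rounds of \emph{immediate snapshots} \cite{HKR}. Following Kozlov \cite{Koz16}, we write $\sbk(n)$ for the least number of rounds in which weak symmetry breaking can be solved.

The task owes its importance to the \emph{renaming} problem \cite{ABDPR}, in which the processes must choose distinct new names from a small range. A range of size $2n-1$ always suffices, and saving one more name is equivalent to weak symmetry breaking \cite{GRH}. This was long believed to be impossible, until Casta\~neda and Rajsbaum \cite{CR10,CR12} proved that $\sbk(n)$ is finite if and only if $n$ is not a prime power.

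Their proof gives no bound on $\sbk(n)$. Attiya, Casta\~neda, Herlihy, and Paz \cite{ACHP} found a protocol with $O(n^{q+3})$ rounds, where $q$ is the largest prime power dividing $n$. Kozlov \cite{Koz16} showed that $\sbk(n) \ge 2$ and that $\sbk(6) \le 3$. He later proved \cite{Koz17a,Koz17b} that three rounds suffice whenever the equation
\begin{equation} \label{eq:diophantine}
x_1 \binom n1 + x_2 \binom n2 + \dots + x_{n-1} \binom n{n-1} = \pm 1
\end{equation}
has a solution of a special form with all $x_i \in \{-1,0,1\}$, as it does when $6$ divides $n$. He proposed that bounds on $\sbk(n)$ should be expressed through the size of the solutions of \eqref{eq:diophantine}. Small solutions need not exist: if $n = 2p$ for an odd prime $p$, then reducing modulo $p$ gives $|x_p| \ge (p-1)/2$. For these $n$, the general bound above is $O(n^{n/2+3})$. To our knowledge, no finite value of $\sbk(n)$ has been determined, and it has remained open whether the finite values are bounded, even by a polynomial in $n$.

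We settle this problem by proving (\cref{thm:main}) that $\sbk(n) = 2$ for every $n$ that is not a prime power. It follows (\cref{cor:renaming}) that $(2n-2)$-renaming has polynomial step complexity for all these $n$.

Our approach has a parallel in Tang's study \cite{Tang} of permutation statistics that are compatible both with taking substrings and with shuffling, the latter in the sense of Gessel and Zhuang \cite{GZ}. Tang plays these two conditions against each other in passing from length $n-1$ to length $n$. In particular, he partitions $S_n$ into shuffle sets on which a statistic is equidistributed, and finds that the resulting divisibility conditions single out the prime powers \cite[Theorem 4.11]{Tang}. Prefixes and shuffle sets also appear in our construction. A protocol, like a statistic, depends only on relative order, and whatever it does on one prefix must be repeated for every way of shuffling the values of that prefix with the remaining values. We treat some short prefixes by a matching based on descents, which is compatible with taking prefixes. We then spread what is left evenly over shuffle sets. This turns a symmetric problem on length $n$ into a problem with no symmetry constraint on length $n-1$, which we can solve as soon as one divisibility condition holds.

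We build on Kozlov's work. The flip graph, and the idea of spending the last round on a perfect matching in such a graph, come from \cite{Koz16,Koz17a}. His protocols match two-round executions. Ours match one-round executions, and they do not need a small solution of \eqref{eq:diophantine}.

\cref{sec:wsb} describes the model and recalls the lower bounds. \cref{sec:tilings} introduces prefix tilings, shows that they give two-round protocols, and carries out the reduction to length $n-1$. In \cref{sec:determining}, we construct the tilings and deduce the bound for renaming.

\section{Weak symmetry breaking} \label{sec:wsb}

We use a purely combinatorial description of the model. Its relation to shared memory is explained in \cite{HKR}.

\subsection{Ordered partitions and protocols}

\begin{defn}
Let $U$ be a nonempty finite set of positive integers, called \emph{letters}.
\begin{enumerate}[(i)]
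\item An \emph{ordered partition} of $U$ is a sequence $\sigma = B_1 \dotsm B_k$ of disjoint nonempty \emph{blocks} with union $U$. Its \emph{length} is $|\sigma| = |U|$. We write $\OP(U)$ for the set of these, and $\OP_n$ when $U = [n] = \{1,\dots,n\}$. The elements of $\OP_n$ are \emph{standard}.
\item We omit the braces around singleton blocks. Thus, a \emph{permutation} is an ordered partition into singletons.
\item If $|S| = |U|$, then the \emph{copy} $\sigma^S \in \OP(S)$ is the image of $\sigma$ under the increasing bijection $U \to S$.
\item The \emph{prefixes} of $\sigma$ are the ordered partitions $B_1 \dotsm B_j$ for $1 \le j \le k$. For standard $\rho$, we say that $\sigma$ \emph{begins with the pattern} $\rho$ if some prefix of $\sigma$ is a copy of $\rho$.
\item We call $\sigma$ \emph{outer} if its last block is a singleton, and \emph{inner} otherwise.
\end{enumerate}
\end{defn}

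\begin{example}
The ordered partition $\{3,6\}2\{1,4\}5$ is outer. It begins with the pattern $\{2,3\}1$, and it has no prefix of length $4$.
\end{example}

A round of communication is described by an ordered partition $\sigma$ of the processes. We say that $p$ \emph{sees} $q$ in $\sigma$ if the block of $q$ comes no later than the block of $p$.

\begin{defn}
An \emph{$r$-round execution} is a sequence $(\sigma^{(1)}, \dots, \sigma^{(r)})$ of elements of $\OP_n$. The \emph{view} of $p \in [n]$ after $t$ rounds is defined by $v_0(p) = p$ and
\[
v_t(p) = \bigl(p, \, \{v_{t-1}(q) : p \text{ sees } q \text{ in } \sigma^{(t)}\}\bigr).
\]
The \emph{support} of a view, or of a set of views, is the set of all letters that occur in it.

An \emph{$r$-round protocol} is a function $\lambda$ from $r$-round views to $\{0,1\}$ whose value is unchanged when the support of a view is relabeled by an increasing injection into $[n]$. It \emph{solves weak symmetry breaking} if, in every execution, the $n$ \emph{outputs} $\lambda(v_r(p))$ are not all equal. We let $\sbk(n)$ be the least $r$ for which such a protocol exists, or $\infty$ if there is none.
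\end{defn}

In geometric terms, the views and executions are the vertices and facets of the $r$-fold standard chromatic subdivision of a simplex, and protocols are the \emph{compliant binary labelings} of \cite{Koz16}.

\subsection{Lower bounds}

Both lower bounds that we need are known.

\begin{theorem}[\cite{CR10}] \label{thm:prime-power}
If $n \ge 2$ is a prime power, then $\sbk(n) = \infty$.
\end{theorem}

\begin{proposition}[\cite{Koz16}] \label{prop:one-round}
We have $\sbk(n) \ge 2$ for all $n \ge 2$.
\end{proposition}

\begin{proof}
It suffices to rule out a one-round protocol $\lambda$. We show by induction on $|S|$ that every nonempty $S \subseteq [n]$ has an ordered partition in which all outputs agree. If $\lambda(p,S)$ is the same for all $p \in S$, use a single block. Otherwise $|S| \ge 2$. By induction and invariance, there is a bit $b$ such that every set of size $|S|-1$ has an ordered partition with all outputs $b$. Choose $p$ with $\lambda(p,S) = b$, and append $p$ to such a partition of $S \setminus \{p\}$.
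\end{proof}

\section{Prefix tilings} \label{sec:tilings}

Our protocols will be obtained from matchings in the following graph.

\begin{defn}[\cite{Koz16,Koz17a}]
The \emph{flip graph} $\Gamma(U)$ has vertex set $\OP(U)$. Two vertices are adjacent if one is obtained from the other by merging a singleton block with the block that follows it. We write $\Gamma_n = \Gamma([n])$.
\end{defn}

\begin{example}
The neighbors of $2\{1,3\}$ in $\Gamma_3$ are $\{1,2,3\}$, $213$, and $231$.
\end{example}

Adjacent vertices differ by one in their number of blocks, so $\Gamma(U)$ is bipartite. A \emph{weighting} of a graph assigns a nonnegative real number to each edge, and the \emph{load} of a vertex is the total weight of the edges at that vertex. By Hall's theorem, a finite bipartite graph with a weighting in which all loads are $1$ has a perfect matching.

\subsection{From tilings to protocols}

\begin{defn}
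A \emph{prefix tiling} of $\OP_n$ consists of a set $\cP$ of standard ordered partitions, each of length less than $n$, and a matching $M$ in $\Gamma_n$, such that:
\begin{enumerate}[(i)]
\item each $\sigma \in \OP_n$ begins with at most one pattern in $\cP$;
\item $M$ covers exactly those $\sigma$ that begin with no pattern in $\cP$.
\end{enumerate}
\end{defn}

\begin{proposition} \label{prop:protocol}
If $\OP_n$ has a prefix tiling, then $\sbk(n) \le 2$.
\end{proposition}

\begin{proof}
For an ordered partition $\sigma$, let $V(\sigma)$ be the set of one-round views of its letters. We define two kinds of sets of views, called \emph{committees}.

First, for $\rho \in \cP$ and $S \subset [n]$ with $|S| = |\rho|$, the set $V(\rho^S)$ is a committee. A view $(p,X)$ says that $X$ is the union of the blocks up to and including that of $p$. Hence, for $\tau \in \OP_n$, we have $V(\rho^S) \subseteq V(\tau)$ if and only if $\rho^S$ is a prefix of $\tau$.

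Second, for each edge $\{\sigma,\sigma'\}$ of $M$, the set $V(\sigma) \cap V(\sigma')$ is a committee. Suppose that the edge merges $\{p\}$ with the next block $B$. Then this committee consists of the views of all letters other than $p$. These views determine the ordered partition induced on $[n] \setminus \{p\}$, and they show that $B$ is its first block to see $p$. So the committee lies in $V(\tau)$ if and only if $\tau \in \{\sigma, \sigma'\}$. Its support is $[n]$, because the letters of $B$ see $p$.

Thus, every committee has between $1$ and $n-1$ elements, and $V(\sigma)$ contains exactly one committee for each $\sigma \in \OP_n$. The family of committees is closed under increasing relabelings of supports: this holds for the first kind by construction, and the second kind admits only the identity relabeling.

Now let a process output $1$ if the set of first-round views that it receives in the second round contains a committee that includes its own first-round view, and let it output $0$ otherwise. By the preceding paragraph, this is a protocol. Consider an execution $(\sigma,\tau)$, and let $R \subset [n]$ be the set of processes whose views form the unique committee in $V(\sigma)$. There is a process outside $R$, and it outputs $0$. A member of $R$ whose block in $\tau$ is latest sees all of $R$ in the second round, so it outputs $1$.
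\end{proof}

\subsection{The descent matching}

We next recall a split-or-merge involution of a familiar kind (cf.\ \cite{BS}).

\begin{defn}
Fix a total order $\prec$ on $U$, and let $\sigma = B_1 \dotsm B_k \in \OP(U)$. An index $j$ is \emph{active} if either $|B_j| \ge 2$, or $j < k$ and $B_j$ is a singleton whose letter is $\prec$-larger than all letters of $B_{j+1}$. Only the $\prec$-increasing permutation has no active index. For any other $\sigma$, let $j$ be the first active index, and define $\mu_\prec(\sigma)$ as follows. If $|B_j| \ge 2$, split off its $\prec$-largest letter as a singleton placed just before the rest of $B_j$. Otherwise, merge $B_j$ with $B_{j+1}$.
\end{defn}

\begin{lemma} \label{lemma:descent}
Suppose that $|U| \ge 2$, and let $x$ be the $\prec$-largest letter of $U$.
\begin{enumerate}[(i)]
\item The map $\mu_\prec$ defines a matching in $\Gamma(U)$ that covers every vertex except the $\prec$-increasing permutation.
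\item The edges of this matching with one inner and one outer end are those joining $w\{x,z\}$ to $wxz$, where $z \neq x$ and $w$ is the $\prec$-increasing arrangement of $U \setminus \{x,z\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Neither operation changes $B_1, \dots, B_{j-1}$ or the largest letter of the $j^{\text{th}}$ block, so the indices before $j$ stay inactive. The index $j$ stays active, and the operation at $j$ is now the reverse one. This proves (i). An edge with one inner and one outer end must merge two final singletons. It belongs to the matching exactly when the permutation at its outer end has its first $\prec$-descent in the last position, which gives (ii).
\end{proof}

\begin{remark} \label{remark:count}
Set $\sgn(B_1 \dotsm B_k) = (-1)^{|U|-k}$. By \cref{lemma:descent}, the signs in $\OP(U)$ sum to $1$. Summing signs over a prefix tiling therefore gives
\[
\sum_{\rho \in \cP} \sgn(\rho) \binom{n}{|\rho|} = 1,
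\]
so every tiling yields a solution of \eqref{eq:diophantine}. As in \cite{CR10} and \cite[Theorem 4.11]{Tang}, the prime powers stand out because the binomial coefficients then have a common factor.
\end{remark}

The matching $\mu_\prec$ favors the letter $x$. Averaging removes this preference.

\begin{corollary} \label{cor:average}
Let $|U| = m \ge 2$. Then $\Gamma(U)$ has a weighting with load $1$ at every inner vertex, load $1/m$ at every permutation whose first $m-2$ letters increase, and load $0$ at all other vertices.
\end{corollary}

\begin{proof}
For $x \in U$, let $\prec_x$ be the usual order with $x$ moved to the top. Take the edges of $\mu_{\prec_x}$ that have an inner end. They cover all inner vertices, together with the permutations $wxz$ in which $w$ is increasing, and nothing else. Now average these $m$ matchings.
\end{proof}

\subsection{Passing to length $n-1$} \label{subsec:passing}

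From now on, we set $N = n-1$ and write $\mu$ for the descent matching of the usual order. Our tilings will use a few short patterns and many patterns of length $N$. The short ones are specified as follows.

\begin{defn}
A \emph{seed set} is a set $\cU$ of standard permutations, called \emph{seeds}, such that each seed has a descent, has length at most $n-2$, and does not begin with the pattern of another seed. For a seed $u$, the ordered partition $\mu(u)$ is obtained by merging the two letters of the first descent of $u$.
\begin{enumerate}[(i)]
\item An ordered partition is \emph{seeded} if it begins with a pattern $u \in \cU$, and \emph{blocked} if it begins with a pattern $\mu(u)$ for some $u \in \cU$.
\item A permutation $\pi \in S_N$ is a \emph{port} if it begins with a pattern $u \in \cU$ and the substring $\pi_{|u|+1} \dotsm \pi_{N-1}$ is increasing (or empty). In this case we set $\alpha(\pi) = 1/(n-|u|)$. We set $\alpha = 0$ on the rest of $\OP_N$.
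\end{enumerate}
\end{defn}

Let $\Pi_N$ be the graph on $S_N$ in which two permutations are adjacent if they differ by swapping two neighboring letters. Consider the identity $\iota \in S_N$ and all permutations obtained from it by moving one letter to the right. Each of the latter has exactly one descent. Joining it to the permutation in which that descent is undone gives a tree $T$ in $\Pi_N$.

\begin{example} \label{ex:tree}
For $N = 5$, the tree $T$ has four branches leaving $12345$. They are
\[
(21345,\, 23145,\, 23415,\, 23451), \quad (13245,\, 13425,\, 13452), \quad (12435,\, 12453), \quad (12354).
\]
\end{example}

\begin{defn}
Given a seed set, we call $W \subseteq \OP_N$ \emph{absorbing} if:
\begin{enumerate}[(i)]
\item $W$ contains all ports and all vertices of $T$, and contains no blocked vertex;
\item for every function $\beta \ge 0$ supported on the vertices of $T$ with sum $(n-1)/n$, the subgraph of $\Gamma_N$ induced on $W$ has a weighting with load $1 - \alpha(\pi) - \beta(\pi)$ at each $\pi \in W$.
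\end{enumerate}
\end{defn}

\begin{proposition} \label{prop:absorbing}
If some seed set has an absorbing set $W$, then $\OP_n$ has a prefix tiling.
\end{proposition}

\begin{proof}
Let $\cP$ consist of the patterns $\mu(u)$ for $u \in \cU$, together with all unblocked elements of $\OP_N \setminus W$. No member of $\cP$ begins with the pattern of another, so condition (i) for a tiling holds.

Every outer vertex of $\Gamma_n$ can be written uniquely as
\[
\langle \pi, x \rangle = \pi^{[n] \setminus \{x\}} x, \qquad \pi \in \OP_N, \quad x \in [n].
\]
For fixed $x$, these vertices induce a copy of $\Gamma_N$, and $\langle \pi, x\rangle$ is blocked if and only if $\pi$ is. Inner vertices have no prefix of length $N$. Hence, the vertices that we must match are the unblocked inner vertices and the vertices $\langle \pi, x\rangle$ with $\pi \in W$. By Hall's theorem, it suffices to find a weighting of $\Gamma_n$ with load $1$ at these vertices and load $0$ elsewhere. We build it in three steps.

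\medskip

\textbf{Step 1}: seeded inner vertices. The seeded vertices are partitioned into the sets $\{u^S \tau : \tau \in \OP([n] \setminus S)\}$, where $u \in \cU$ and $|S| = |u|$. Each of these induces a copy of $\Gamma([n] \setminus S)$, to which we give the weighting of \cref{cor:average}. Every seeded inner vertex now has load $1$. The load at $\langle \pi, x \rangle$ is $\alpha(\pi)$, independently of $x$.

\medskip

\textbf{Step 2}: the other unblocked inner vertices. The first descent of $u^S\tau$ lies within $u^S$, so $\mu(u^S \tau) = \mu(u)^S \tau$. Thus, $\mu$ matches the seeded vertices with the blocked vertices. These two classes are disjoint, since $\mu$ merges on the first and splits on the second.

Let $\sigma$ be an inner vertex that is neither seeded nor blocked. Then $\mu(\sigma)$ is also neither seeded nor blocked. If $\mu(\sigma)$ is inner, give the edge $\{\sigma,\mu(\sigma)\}$ weight $1$. By \cref{lemma:descent}(ii), the remaining inner vertices are $w\{z,n\}$, where $z \in [N]$ and $w$ is the increasing arrangement of $[N] \setminus \{z\}$. All $N$ of these do remain, because their first active index is $n-1$. Give weight $(n-1)/n$ to the edge from $w\{z,n\}$ to $wnz = \langle \iota, z\rangle$, and weight $1/n$ to the edge from $w\{z,n\}$ to $wzn = \langle wz, n\rangle$.

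\medskip

\textbf{Step 3}: outer vertices. Let $\beta_x(\pi)$ be the load that Step 2 places on $\langle \pi, x\rangle$. For $x < n$, the function $\beta_x$ equals $(n-1)/n$ at $\iota$ and vanishes elsewhere. The function $\beta_n$ equals $1/n$ at each of the $n-1$ permutations $wz$, all of which lie in $T$, and vanishes elsewhere. So every $\beta_x$ is supported on $T$ and has sum $(n-1)/n$. Since $W$ is absorbing, we can weight the $x^{\text{th}}$ copy of $\Gamma_N$ so as to raise the load at $\langle \pi, x\rangle$ to $1$ for $\pi \in W$, while leaving it at $0$ for $\pi \notin W$.
\end{proof}

\begin{remark}
For $\pi \in S_N$, the inverses of $\langle \pi, 1\rangle, \dots, \langle \pi, n \rangle$ are the shuffles of $\pi^{-1}$ with the letter $n$. A pattern of length $N$ removes such a set all at once. This is why the loads have to be spread evenly over these shuffle sets before we choose $W$.
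\end{remark}

\section{Determining the round complexity} \label{sec:determining}

We can now state the main result.

\begin{theorem} \label{thm:main}
For $n \ge 2$, we have
\[
\sbk(n) = \begin{cases} \infty & \text{if $n$ is a prime power,} \\ 2 & \text{otherwise.} \end{cases}
\]
\end{theorem}

What remains is to construct an absorbing set when $n$ is not a prime power. We do this by connecting the ports inside $\Pi_N$, so that their fractional loads can be gathered into whole units.

\subsection{Trees and chains}

An edge of $\Pi_N$ swaps two neighboring letters. Its \emph{midpoint} is the ordered partition in which those two letters are merged, and it is adjacent in $\Gamma_N$ to both ends of the edge. For a tree $F$ in $\Pi_N$, let $F^\circ$ be the tree in $\Gamma_N$ obtained by subdividing each edge at its midpoint.

\begin{lemma} \label{lemma:tree}
Let $\gamma \ge 0$ be supported on the vertices of a tree $F$ in $\Pi_N$, with sum $1$. Then $F^\circ$ has a weighting with load $1 - \gamma$ at each of its vertices.
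\end{lemma}

\begin{proof}
For a vertex $\pi$ of $F$, match every other vertex of $F$ with the midpoint of its edge towards $\pi$. This covers all of $F^\circ$ except $\pi$. Average these matchings with coefficients $\gamma(\pi)$.
\end{proof}

The values of $\alpha$ and $\beta$ cannot in general be divided into groups with sum $1$, so we also need a way to carry an excess from one group to the next. Say that two edges of $\Pi_N$ form a \emph{corner} if they share a vertex and swap disjoint pairs of letters. Merging both pairs gives the \emph{square} of the corner, an ordered partition that is adjacent in $\Gamma_N$ to both midpoints.

\begin{defn}
A \emph{chain} consists of vertex-disjoint trees $F_0, \dots, F_k$ in $\Pi_N$ with $k \ge 1$, edges $e_1, \dots, e_k$ of $\Pi_N$ such that $e_j$ joins $F_{j-1}$ to $F_j$, and \emph{masses} $a_0, \dots, a_k \in [0,1)$. We require that:
\begin{enumerate}[(i)]
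\item $a_k > 0$, and $a_0 + \dots + a_k$ is an integer;
\item for each $0 < j < k$ with $a_j > 0$, the edges $e_j$ and $e_{j+1}$ form a corner, and the squares of these corners are distinct.
\end{enumerate}
\end{defn}

\begin{lemma} \label{lemma:chain}
Given a chain, there is a set $W$, consisting of the vertices of all $F_j^\circ$, the midpoints of all $e_j$, and some of the squares in \textup{(ii)}, with the following property. If $\gamma \ge 0$ is supported on the vertices of the trees $F_j$ and has sum $a_j$ on $F_j$ for each $j$, then the subgraph of $\Gamma_N$ induced on $W$ has a weighting with load $1-\gamma$ at each of its vertices.
\end{lemma}

\begin{proof}
For $1 \le j \le k$, let $t_j$ be the fractional part of $a_0 + \dots + a_{j-1}$. At the midpoint of $e_j$, give weight $1 - t_j$ to the edge towards $F_{j-1}$ and weight $t_j$ to the edge towards $F_j$. Let $b_j$ be $a_j$ plus the total load now placed on $F_j$. Then $b_0 = 1$. Also $b_k = t_k + a_k$ is an integer strictly between $0$ and $2$, so $b_k = 1$. For $0 < j < k$, we have
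\[
b_j = t_j + a_j + (1 - t_{j+1}) \in \{1,2\},
\]
and $b_j = 2$ is possible only if $a_j > 0$.

For each $j$ with $b_j = 2$, include the square of $e_j$ and $e_{j+1}$ in $W$. This choice does not depend on $\gamma$. The two edges from their midpoints into $F_j$ have total weight $2 - a_j > 1$. Move a total weight of $1$ from these edges to the edges joining the same midpoints to the square, keeping the load of each midpoint equal to $1$. The square now has load $1$. For every $j$, the sum of $\gamma$ and the loads over $F_j$ is now $1$, so \cref{lemma:tree} completes the weighting.
\end{proof}

\subsection{A number-theoretic choice}

Suppose that $n$ is not a prime power. For each prime $p$ dividing $n$, let $m_p$ be the largest power of $p$ that divides $n$, so that $2 \le m_p \le n/2$. The integer
\[
\binom{n}{m_p} = \frac{n}{m_p} \binom{n-1}{m_p - 1}
\]
is divisible by $n/m_p$, and it is prime to $p$ by Lucas's theorem. Let $k_p \in [m_p - 1]$ be the solution of $1 + k_p \binom{n}{m_p} \equiv 0 \pmod{m_p}$. By the Chinese remainder theorem,
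\begin{equation} \label{eq:congruence}
1 + \sum_{p \mid n} k_p \binom{n}{m_p} \equiv 0 \pmod n.
\end{equation}

\begin{lemma} \label{lemma:integer}
If a seed set consists of $k_p$ seeds of length $n - m_p$ for each prime $p \mid n$, then $(n-1)/n + \sum_\pi \alpha(\pi)$ is an integer.
\end{lemma}

\begin{proof}
Fix a seed of length $n-m$. A port for this seed is determined by the set of its last $m-1$ letters and by which of them comes last. So the seed contributes
\[
\frac{m-1}{m} \binom{n-1}{m-1} = \binom{n-1}{m-1} - \frac1n \binom nm
\]
to the sum. The claim now follows from \eqref{eq:congruence}.
\end{proof}

\subsection{Ten or more processes}

For $n \ge 10$, all our seeds will begin with the pattern $2413$. We need a path in $\Pi_N$ that turns a corner at every permutation beginning with this pattern. It will be assembled from arcs of the following $12$-cycle $C$ in $\Pi_4$:
\[
3214,\ 3241,\ 3421,\ 4321,\ 4312,\ 4132,\ 4123,\ 4213,\ \mathbf{2413},\ 2431,\ 2341,\ 2314.
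\]
The two edges of $C$ at $2413$ swap the letters in positions $1,2$ and in positions $3,4$, so they form a corner. The cycle avoids $1234$, and it contains all four elements of $S_4$ that begin with the pattern $321$.

For $4 \le j \le N$, a \emph{$j$-cell} is the set of all permutations in $S_N$ with a given sequence of last $N-j$ letters. We identify each $4$-cell with $S_4$ using the relative order of the first four letters. A \emph{gate} is a permutation that begins with the pattern $321$. The next lemma adapts the usual induction for listing permutations by transpositions (cf.\ \cite{Tch}).

\begin{lemma} \label{lemma:path}
Let $s$ and $t$ be gates in the same $j$-cell with $s_j \neq t_j$. Then there is a path from $s$ to $t$ within that $j$-cell which visits each of its $4$-cells exactly once, along an arc of $C$ that has $2413$ in its interior.
\end{lemma}

\begin{proof}
For $j = 4$, the gates $s$ and $t$ are distinct vertices of $C$ other than $2413$, so one of the two arcs between them works.

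Let $j \ge 5$. List the first $j$ letters of $s$ as $z_1, \dots, z_j$ so that
\[
z_1 = s_j, \qquad z_j = t_j, \qquad z_2 \neq s_{j-1}, \qquad z_{j-1} \neq t_{j-1}.
\]
This is possible because at least three letters remain after $z_1$ and $z_j$ are chosen. For $1 \le \ell < j$, let $t^{(\ell)}$ be the element of the $j$-cell that has $z_{\ell+1} z_\ell$ in positions $j-1, j$ and whose first $j-2$ letters decrease. Let $s^{(\ell+1)}$ be obtained from it by swapping $z_{\ell+1}$ and $z_\ell$. Finally, put $s^{(1)} = s$ and $t^{(j)} = t$.

For each $\ell \in [j]$, both $s^{(\ell)}$ and $t^{(\ell)}$ are gates in the $(j-1)$-cell with $z_\ell$ in position $j$, and they have different letters in position $j-1$. By induction, they are joined by a suitable path in that $(j-1)$-cell. Concatenate these $j$ paths using the edges from $t^{(\ell)}$ to $s^{(\ell+1)}$.
\end{proof}

\begin{proposition} \label{prop:large}
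If $n \ge 10$ is not a prime power, then some seed set has an absorbing set.
\end{proposition}

\begin{proof}
For each prime $p \mid n$, let $i = n - m_p$, and note that $i \ge 5$ and $k_p + 1 \le m_p \le i$. Take as seeds the $k_p$ permutations $u \in S_i$ such that
\begin{itemize}
\item $u$ begins with the pattern $2413$;
\item for $5 \le j < i$, the letter $u_j$ is smaller than all letters before it;
\item $u_i \in \{2, \dots, k_p + 1\}$.
\end{itemize}
A proper prefix of a seed ends with its smallest letter if its length is at least $5$, whereas no seed ends with its smallest letter. So these permutations form a seed set. We record three facts, in which $K$ denotes the $4$-cell containing $\iota$.
\begin{enumerate}[(a)]
\item No vertex of $T$ begins with the pattern $2413$. Indeed, a vertex of $T$ can be made increasing by deleting one letter, but $2413$ cannot.
\item Every vertex of $T$ outside $K$ begins with the pattern $1234$. Indeed, if the descent of a vertex of $T$ is in one of the first three positions, then that vertex lies in $K$.
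\item There is no port in $K$. For this, it suffices to check that the fifth letter of a seed is never the largest of its first five letters. This is clear for seeds of length at least $6$. Length $5$ occurs only for $n = 10$ and $p = 5$, where $k_5 = 2$ and so $u_5 \le 3$.
\end{enumerate}

Apply \cref{lemma:path} with $j = N$, with $s = 32145 \dotsm N \in K$, and with any gate $t$ such that $t_N \neq N$. The resulting path starts in $K$ and contains every port. Extend it to a walk by prepending $23145 \dotsm N$, which is a neighbor of $s$ and a vertex of $T$. By (b), the last visit of this walk to $T$ takes place in $K$, so by (c) it comes before all ports. Let $\pi^{(0)}, \pi^{(1)}, \dots, \pi^{(k)}$ be the part of the walk from this last visit up to the last port.

Take $F_0 = T$ with mass $(n-1)/n$. For $1 \le j \le k$, let $F_j$ be the single vertex $\pi^{(j)}$ with mass $\alpha(\pi^{(j)})$, and let $e_j$ join $\pi^{(j-1)}$ to $\pi^{(j)}$. The masses have an integer sum by \cref{lemma:integer}. At each port $\pi$ other than the last, the path turns a corner with square $\{\pi_1,\pi_2\}\{\pi_3,\pi_4\}\pi_5 \dotsm \pi_N$. These squares are distinct, since a $4$-cell contains at most one port. So we have a chain. Let $W$ be the set given by \cref{lemma:chain}. Since $\alpha$ vanishes on $T$ by (a), that lemma applies to $\gamma = \alpha + \beta$ for every $\beta$ in the definition of an absorbing set.

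It remains to show that nothing in $W$ is blocked. Permutations are never blocked. Every seed has its first descent in position $2$, so a blocked vertex starts with a singleton, which the squares do not. Finally, a midpoint can be blocked only if its edge swaps the second and third letters of a permutation beginning with the pattern $2413$. No edge of $T$ does this, by (a). No edge $e_j$ does either, because at such a permutation the walk uses only the two edges of $C$.
\end{proof}

\subsection{Six processes}

For $n = 6$ we need a seed of length $3$, which is too short for the construction above. We give the trees explicitly.

\begin{proposition} \label{prop:six}
For $n = 6$, the seed set $\{321, 2143\}$ has an absorbing set.
\end{proposition}

\begin{proof}
The ports are the $20$ elements of $S_5$ that begin with the pattern $321$, where $\alpha = 1/3$, and the five that begin with the pattern $2143$, where $\alpha = 1/2$. None of them lies in $T$.

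In each of the five $4$-cells, take the path $4312, 4321, 4231, 4213$. It contains three ports, and $\alpha$ has sum $1$ on it. The other ten ports are printed in bold in the following paths:
\begin{align*}
Q_1 &: \mathbf{43251},\ 43521,\ 43512,\ \mathbf{43152},\ 41352,\ 41532,\ 41523,\ 41253,\ \mathbf{42153}; \\
Q_2 &: \mathbf{21435},\ 21453,\ \mathbf{21543}; \\
Q_3 &: \mathbf{31542},\ 35142,\ 35412,\ 35421,\ 35241,\ \mathbf{32541}; \\
F_1 &: 21354,\ 23154,\ 23514,\ 32514,\ \mathbf{32154},\ \mathbf{32145}; \\
F_2 &: \mathbf{21534}.
\end{align*}
These are disjoint from each other and from $T$ (see \cref{ex:tree}). They are also disjoint from the first five paths, since no permutation displayed starts with the largest of its first four letters.

The sum of $\alpha$ on each $Q_i$ is $1$, so \cref{lemma:tree} applies to these three paths and to the first five. The trees $F_0 = T$, $F_1$, and $F_2$ form a chain with masses $5/6$, $2/3$, and $1/2$. Here $e_1$ joins $12354$ to $21354$, and $e_2$ joins $21354$ to $21534$; they form a corner with square $\{1,2\}\{3,5\}4$. Let $W$ be the union of the eight subdivided paths and the set given by \cref{lemma:chain}.

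We check that nothing in $W$ is blocked. A blocked vertex begins with the pattern $\{2,3\}1$ or $\{1,2\}43$. The only elements of $W$ whose first block is not a singleton are
\[
\{1,2\}345, \qquad \{1,2\}354, \qquad \{2,3\}514, \qquad \{1,2\}\{3,5\}4,
\]
and none of these begins with either pattern. Hence $W$ is absorbing.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
The prime power case is \cref{thm:prime-power}. Any other $n \ge 2$ is either $6$ or at least $10$, so an absorbing set exists by \cref{prop:large,prop:six}. Then \cref{prop:absorbing} gives a prefix tiling, and \cref{prop:protocol} gives $\sbk(n) \le 2$. Equality holds by \cref{prop:one-round}.
\end{proof}

\subsection{Renaming}

We close by translating \cref{thm:main} to shared memory. As usual, \emph{step complexity} counts the reads and writes of each process and ignores local computation. (Our matching comes from Hall's theorem, and we make no claim about the cost of evaluating it.) We use two wait-free, comparison-based algorithms of Borowsky and Gafni \cite{BG}. The first implements one immediate snapshot round in $O(n^2)$ steps. The second gives any $k \le n$ participating processes distinct names in $[2k-1]$, in $O(n^3)$ steps.

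\begin{corollary} \label{cor:renaming}
If $n \ge 2$ is not a prime power, then there are wait-free, comparison-based read/write algorithms for weak symmetry breaking with step complexity $O(n^2)$, and for $(2n-2)$-renaming with step complexity $O(n^3)$.
\end{corollary}

\begin{proof}
The first claim follows by implementing the two rounds. For the second, we use the reduction of \cite{GRH}. Run weak symmetry breaking, and let $k_b$ be the number of processes that output $b$. Then $k_0, k_1 \le n-1$ and $k_0 + k_1 \le n$. Each of the two groups runs its own copy of the renaming algorithm of \cite{BG}. A process that receives the name $y$ keeps it if its bit is $0$, and takes the name $2n-1-y$ if its bit is $1$. All resulting names lie in $[2n-2]$. The first group uses names at most $2k_0 - 1$, and the second uses names at least $2n - 2k_1 \ge 2k_0$, so the names are distinct.
\end{proof}

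\end{document}
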